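# A short construction of optimally swap-robust labelings of complete graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei, Zhang and Ge proved that, for every $\varepsilon>0$, large complete graphs $K_n$ have $7n$-almost supermagic labelings with robustness ratio at most $1/2+\varepsilon$. We give a short, self-contained proof by one explicit construction. It works for every $n$, improves $7n$ to $2n$, and removes the $\varepsilon$. We also show that for $n\ge 500$ the labeling can be made supermagic when $4\nmid n$, and $1$-almost supermagic when $4\mid n$, while keeping the optimal ratio $1/2$. This answers two questions of those authors.

## 1. Introduction

Let $N=\binom n2$. A *labeling* of $K_n$ is a bijection $t:E(K_n)\to\{1,\dots,N\}$. Write
$$s_t(v)=\sum_{e\ni v}t(e),\qquad \Delta(t)=\max_{u,v}|s_t(u)-s_t(v)|.$$
The labeling is *$\alpha$-almost supermagic* if $\Delta(t)\le\alpha$, and *supermagic* if $\Delta(t)=0$.

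For a positive integer $p$, a labeling $t'$ is a *$p$-swap* of $t$ if $|t'(e)-t(e)|\le p$ for every edge $e$. Let $R(p,t)$ be the maximum of $\Delta(t')$ over all $p$-swaps $t'$ of $t$. A function $p=p(n)$ is *admissible* if $p\to\infty$ and $p=o(n)$. The *$p$-robustness ratio* of a sequence of labelings $t_n$ of $K_n$ is
$$\limsup_{n\to\infty}\frac{R(p,t_n)}{2pn}.$$
Wei, Zhang and Ge [3] introduced this notion of robustness to model distributed storage. Vertices are servers, edges are data items, and labels are popularity ranks that drift over time.

### Previous results

For $n\ge6$, the least possible value of $\Delta(t)$ is $0$ if $4\nmid n$ and $1$ if $4\mid n$ (Stewart [2], Colbourn [1]). It is shown in [3] that these classical labelings have the worst possible ratio, namely $1$; for the inductive constructions this is shown when $p=O(\sqrt n)$. The same paper proves the general bound $R(p,t)\ge(n-2p-19)p-\Delta(t)$ and the following main theorem.

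**Theorem A** (Wei–Zhang–Ge [3, Theorem VII.1]). *For every $\varepsilon>0$ there are $7n$-almost supermagic labelings of $K_n$, for all large $n$, whose $p$-robustness ratio is at most $1/2+\varepsilon$ for every admissible $p$.*

The proof in [3] is the only one we know of. It uses "weaving squares", an existence theorem for supermagic complete multipartite graphs, an auxiliary class of "astray good" labelings, and three recursive constructions. The depth of the recursion depends on $\varepsilon$.

### New results

Our main contribution is a direct proof of the following stronger statement. The proof occupies Section 2 and uses no recursion and no outside result.

**Theorem 1.** *For every $n\ge2$ there is a labeling $t$ of $K_n$ with $\Delta(t)<2n$ and*
$$R(p,t)\le\Delta(t)+p(n+3)+6p^2\qquad\text{for all }p\ge1.\tag{1}$$

Theorem A follows at once, even with $\varepsilon=0$, because for admissible $p$
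$$\frac{R(p,t)}{2pn}\le\frac12+\frac1p+\frac3{2n}+\frac{3p}n\longrightarrow\frac12 .$$

Sections 3 and 4 prove two supplements, neither of which is needed for Theorem A.

**Theorem 2.** *For every $n\ge500$ there is a labeling $t$ of $K_n$ satisfying (1), with $\Delta(t)=0$ if $4\nmid n$ and $\Delta(t)=1$ if $4\mid n$.*

**Theorem 3.** *For all $n\ge2$ and $p\ge1$, every labeling $t$ of $K_n$ satisfies $R(p,t)\ge p(n-3)-2p^2/n$.*

Thus $\min_t R(p,t)=pn+O(p^2)$. A single labeling with the least possible $\Delta$ satisfies $R(p,t)/(2pn)=1/2+O(p/n)$ for all $p$ simultaneously. This answers Problems (1) and (2) of [3, Section VIII]. They ask for faster convergence to $1/2$, and for $o(n)$-almost supermagic labelings with small ratio.

### The idea and its sources

We group the vertices into pairs of twins and give twins complementary labels, which cancel at the other ends of the edges. A nearly regular tournament on the pairs decides which pair labels which edges. Each vertex then controls about half of its edges, and fills them with three runs of consecutive labels.

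The observation that runs resist swaps is from [3, Lemma V.3], and we reprove it below. Complementary labels with a quarter–half–quarter pattern appear in [3, Construction VII.1], where they serve to add a few vertices to an existing labeling. Reserving the middle labels for exceptional edges also appears in [3], following Stewart [2]. The new step is to apply these devices to all pairs at once, along a tournament.

## 2. Proof of Theorem 1

Subtracting $(N+1)/2$ from every label shifts all vertex sums equally, so it changes neither $\Delta$ nor $R$. We therefore use the symmetric label set
$$L=\left\{-\tfrac{N-1}2,\ -\tfrac{N-1}2+1,\ \dots,\ \tfrac{N-1}2\right\}.$$
A *run* is a possibly empty set of consecutive elements of $L$.

### The construction

Let $m=\lfloor n/2\rfloor$. Name the vertices $x_1,y_1,\dots,x_m,y_m$, with one more vertex $z$ if $n$ is odd.

Define a tournament on the indices modulo $m$ by $i\to i+h$ for $1\le h<m/2$. If $m$ is even, orient each pair $\{i,i+m/2\}$ arbitrarily. The out-degree $d_i$ of $i$ satisfies $m/2-1\le d_i\le m/2$. Put
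$$W_i=\{x_j,y_j: i\to j\},\qquad |W_i|=2d_i .$$
The edges other than the $m$ edges $x_iy_i$ are partitioned into *mirror pairs* $\{x_iw,\,y_iw\}$, where $w\in W_i$ or $w=z$. In particular $N-m$ is even. The two edges of each mirror pair will receive opposite labels.

1. Let $\mu_1,\dots,\mu_m$ be the middle labels $-\frac{m-1}2,\dots,\frac{m-1}2$, in any order. Set $t(x_iy_i)=\mu_i$.

2. If $n$ is odd, let $\lambda_i=\frac{m-1}2+i$, and set $t(x_iz)=-\lambda_i$ and $t(y_iz)=\lambda_i$. If $n$ is even, put $\lambda_i=0$.

3. The unused positive labels form a run of length $\sum_i2d_i$. Cut it into runs $I_1,\dots,I_m$ with $|I_i|=2d_i$. Cut each $I_i$, in increasing order, into runs $A_i,B_i,C_i$ of lengths $\lfloor d_i/2\rfloor,\ d_i,\ \lceil d_i/2\rceil$. Label the edges $x_iw$, $w\in W_i$, in any order, with the elements of
$$S_i=A_i\cup(-B_i)\cup C_i,$$
and set $t(y_iw)=-t(x_iw)$.

Every element of $L$ is used exactly once. For example, when $n=10$ the middle labels are $-2,\dots,2$, and $S_1=\{3,-4,-5,6\},\ \dots,\ S_5=\{19,-20,-21,22\}$.

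### Balance

Let $\sigma_i$ be the sum of $S_i$. With $k=|A_i|$ and $\ell=|C_i|$, the run $B_i$ is the disjoint union of the translates $A_i+k$ and $C_i-\ell$. Hence $\sigma_i=\ell^2-k^2\in\{0,d_i\}$.

Each mirror pair contributes $0$ at the common vertex of its two edges. Therefore
$$s_t(x_i)=\mu_i+(\sigma_i-\lambda_i),\qquad s_t(y_i)=\mu_i-(\sigma_i-\lambda_i),\qquad s_t(z)=0.\tag{2}$$
We have $|\mu_i|\le(m-1)/2$ and $|\sigma_i-\lambda_i|<3m/2$. So every vertex sum has absolute value less than $2m\le n$, and $\Delta(t)<2n$.

### Robustness

**Lemma.** *Let $\pi$ be a permutation of $L$ with $|\pi(a)-a|\le p$ for all $a$. Then $\left|\sum_{a\in I}(\pi(a)-a)\right|\le p^2$ for every run $I$.*

*Proof.* First take a nonempty initial segment $J$ of $L$, and put $\gamma=\max J+\frac12$. The sets $\pi(J)\setminus J$ and $J\setminus\pi(J)$ have the same size, so
$$\sum_{a\in J}(\pi(a)-a)=\sum_{b\in\pi(J)\setminus J}(b-\gamma)+\sum_{b\in J\setminus\pi(J)}(\gamma-b).$$
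For every $b$ on the right, $b$ and $\pi^{-1}(b)$ lie on opposite sides of $\gamma$. Each of the two sums therefore consists of distinct terms from $\frac12,\frac32,\dots,p-\frac12$, and lies in $[0,p^2/2]$. So the left side lies in $[0,p^2]$, as it also does for $J=\emptyset$. Every run is the difference of two nested initial segments, and the claim follows. $\square$

Let $t'$ be a $p$-swap of $t$, and apply the lemma to $\pi=t'\circ t^{-1}$. The labels at $x_i$ include $S_i$, and those at $y_i$ include $-S_i$. Each of these two sets is a disjoint union of three runs. The number of other labels at either vertex is
$$n-1-2d_i\le n+1-m\le\frac{n+3}2,$$
and each of them moves by at most $p$. The labels at $z$ form two runs. Hence every vertex $v$ satisfies
$$|s_{t'}(v)-s_t(v)|\le3p^2+\frac{p(n+3)}2 .$$
This gives (1), and completes the proof of Theorem 1 and of Theorem A. $\blacksquare$

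## 3. Proof of Theorem 2

The sums (2) do not depend on the order in which $S_i$ is placed on the edges $x_iw$. Suppose that, after the construction, two vertices $u,v\in W_i$ have $t(x_iu)=b$ and $t(x_iv)=b-\delta$. Exchanging these two labels, and no others, *transfers* $\delta$ from $u$ to $v$: the sum at $u$ drops by $\delta$, the sum at $v$ rises by $\delta$, and all other sums are unchanged.

After any such exchanges, the edges from $x_i$ and $y_i$ to $W_i$ still carry $S_i$ and $-S_i$, and the labels at $z$ are untouched. So the proof of (1) still applies. We use transfers to balance the sums. Throughout, $m\ge250$.

**The amounts to transfer.** Every vertex sum differs from $(n-1)(N+1)/2$ by an integer, and $(n-1)(N+1)$ is odd exactly when $4\mid n$. Put $\eta=\frac12$ if $4\mid n$, and $\eta=0$ otherwise. Define the integer *excesses*
$$\rho(x_i)=s_t(x_i)-\eta,\qquad \rho(y_i)=s_t(y_i)+\eta .$$
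Since $s_t(z)=0$, it suffices to make every excess zero.

In Step 1, order the middle labels so that $\mu_2=-\mu_1$, $\mu_4=-\mu_3$, and so on, with $\mu_m=0$ if $m$ is odd. Then $M_j=\mu_1+\dots+\mu_j$ equals $0$ for even $j$ and $\mu_j$ for odd $j$. In particular $M_m=0$.

Write $v_{2j-1}=x_j$ and $v_{2j}=y_j$, with subscripts of $v$ taken modulo $2m$. For $0\le k\le 2m$ let $F_k=\rho(v_1)+\dots+\rho(v_k)$. By (2),
$$F_{2j}=2M_j,\qquad F_{2j-1}=M_{j-1}+M_j+(\sigma_j-\lambda_j)-\eta .$$
One of $M_{j-1},M_j$ is zero, so $|F_k|<2m$ for all $k$. Also $F_0=F_{2m}=0$.

If we transfer $F_k$ from $v_k$ to $v_{k+1}$ for each $k=1,\dots,2m$, the excess at $v_k$ becomes $\rho(v_k)-F_k+F_{k-1}=0$. It remains to arrange these transfers.

**Distributing the transfers.** Split each $F_k$ into eight integer pieces of absolute value at most $m/4+1$. For $i=1,\dots,m$ let
$$Q_i=\{2i+3h \bmod 2m: 1\le h\le16\}.$$
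Each $k$ lies in exactly eight of the sets $Q_i$, one for each $h\equiv k\pmod 2$. Assign one piece of $F_k$ to each of these eight indices $i$, and call it $\delta_{i,k}$. For fixed $i$, the $32$ vertices $v_k,v_{k+1}$ with $k\in Q_i$ are distinct. They lie in $W_i$, because $W_i$ contains $v_{2i+1},\dots,v_{2i+m-2}$.

**Making the transfers.** Fix $i$. For each $k\in Q_i$ with $\delta_{i,k}\ne0$, in turn, choose two labels $b$ and $b-\delta_{i,k}$ in the run $-B_i$, neither of them chosen before. This is possible. The number of $b$ for which both labels lie in the run is
$$d_i-|\delta_{i,k}|\ge m/4-2>60,$$
and each of the at most $30$ labels already chosen excludes at most two values of $b$.

In Step 3, place $b$ on $x_iv_k$ and $b-\delta_{i,k}$ on $x_iv_{k+1}$, and place the rest of $S_i$ arbitrarily. When the construction is complete, exchange the two labels in every chosen pair, for every $i$. These exchanges involve disjoint pairs of edges. Together they transfer exactly $F_k$ from $v_k$ to $v_{k+1}$ for every $k$. $\blacksquare$

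## 4. Proof of Theorem 3

Return to the labels $1,\dots,N$, and let $e_a$ be the edge labeled $a$. We may assume $p<N$, since otherwise the claimed bound is negative.

Fix an ordered pair $(u,v)$ of distinct vertices, and put $f(a)=\mathbf 1[u\in e_a]-\mathbf 1[v\in e_a]$. Exchanging the labels $a$ and $a+p$ adds $p\,(f(a)-f(a+p))$ to $s_t(u)-s_t(v)$.

Call $a\le N-p$ a *descent* if $f(a)>f(a+p)$. Call $a$ a *conflict* if both $a$ and $a+p$ are descents, that is, if
$$(f(a),f(a+p),f(a+2p))=(1,0,-1).$$
Exchange $a$ and $a+p$ for every descent $a$ that is not a conflict. These exchanges are disjoint, so they produce a $p$-swap. If $c(u,v)$ is the number of conflicts, we obtain
$$R(p,t)\ge s_t(u)-s_t(v)+p\sum_{a=1}^{N-p}\max\{f(a)-f(a+p),\,0\}-p\,c(u,v).\tag{3}$$

Now average (3) over all $n(n-1)=2N$ ordered pairs $(u,v)$.

- The difference $s_t(u)-s_t(v)$ has average $0$.

- A label $a$ is a conflict for at most four ordered pairs, since a conflict requires $u\in e_a$ and $v\in e_{a+2p}$. So $c(u,v)$ has average at most $2$.

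- Fix $a\le N-p$ and put $g(w)=\mathbf 1[w\in e_a]-\mathbf 1[w\in e_{a+p}]$, so that $f(a)-f(a+p)=g(u)-g(v)$. The $a$-th term of the sum in (3), added over all ordered pairs, equals $\sum_{\{u,v\}}|g(u)-g(v)|$. Since $e_a\ne e_{a+p}$, there are vertices $w_+,w_-$ with $g(w_\pm)=\pm1$. The pair $\{w_+,w_-\}$ contributes $2$. For each other vertex $w$, the pairs $\{w,w_+\}$ and $\{w,w_-\}$ together contribute $2$. The total is at least $2(n-1)$, so the term has average at least $2/n$.

Hence
$$R(p,t)\ge\frac{2p(N-p)}n-2p=p(n-3)-\frac{2p^2}n.\qquad\blacksquare$$
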